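\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Matrix Ansatz, resolvents and an exchange relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the formula of Corteel, Josuat-Verg\`es,
  Prellberg and Rubey for the partition function of the PASEP, which also
  counts permutations by weak exceedances and crossings. The commutation
  relation of the Matrix Ansatz is rewritten as an exchange relation for
  the resolvent. This yields a linear $q$-difference equation of first
  order, and the formula follows by comparing coefficients. Only the
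  geometric series and the binomial theorem are needed.

  \medskip
  \noindent{\bf R\'esum\'e.}
  Nous d\'emontrons bri\`evement la formule de Corteel, Josuat-Verg\`es,
  Prellberg et Rubey pour la fonction de partition du PASEP. Une relation
  d'\'echange pour la r\'esolvante conduit \`a une \'equation lin\'eaire
  du premier ordre aux $q$-diff\'erences, d'o\`u l'on tire la formule par
  identification des coefficients. Seules interviennent la s\'erie
  g\'eom\'etrique et la formule du bin\^ome.

  \medskip
  \noindent{\bf Keywords:} Enumeration, Matrix Ansatz, Permutations,
  Functional equations
\end{abstract}

\section{Introduction}

The Partially Asymmetric Exclusion Process (PASEP) describes particles
hopping on a finite row of sites. Through the work of Corteel and Williams
\cite{CW} on permutation tableaux, its stationary distribution has become a
tool for enumerating permutations.

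Derrida, Evans, Hakim and Pasquier \cite{DEHP} expressed this distribution
by means of their Matrix Ansatz. It involves two operators $D$, $E$ and two
vectors $\bra{W}$, $\ket{V}$, subject to
\begin{equation}\label{ansatz}
  DE-qED=D+E,\qquad \bra{W}E=\bra{W},\qquad D\ket{V}=\ket{V},\qquad
  \langle W|V\rangle=1.
\end{equation}
With a variable $y$ marking the particles, the partition function on $n$
sites is $\bra{W}(yD+E)^n\ket{V}$. Our purpose is to give a simple proof of
the following result, due to Corteel, Josuat-Verg\`es, Prellberg and Rubey
\cite[Theorem~1]{CJPR} (see also \cite{J}).

\begin{theorem}\label{main}
  For every solution of \eqref{ansatz} and every $n\geq1$,
  $$
  y(1-q)^n\bra{W}(yD+E)^{n-1}\ket{V}
  =\sum_{k=0}^n(-1)^k\,c_{n,k}\sum_{i=0}^k y^iq^{i(k+1-i)},
  $$
  where
  \begin{equation}\label{cnk}
    c_{n,k}=\sum_{j=0}^{n-k}y^j
    \left(\binom nj\binom n{j+k}-\binom n{j-1}\binom n{j+k+1}\right).
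  \end{equation}
\end{theorem}

Here $\binom nj=0$ unless $0\leq j\leq n$. The polynomial
$y\bra{W}(yD+E)^{n-1}\ket{V}$ enumerates the permutations of size $n$ by
weak exceedances and crossings, and it is a moment of the $q$-Laguerre
polynomials. These and other interpretations are collected in
\cite[Proposition~1]{CJPR}; we shall not need them.

Several proofs of Theorem~\ref{main} are known. The first one in
\cite{CJPR} starts from explicit matrices and decomposes weighted Motzkin
paths in the manner of Penaud \cite{Pe}. It then solves a non-linear
functional equation with the help of Heine's transformation. The second
one, detailed in \cite{J}, enumerates rook placements and ends with
binomial and $q$-binomial summations. Josuat-Verg\`es and Rubey \cite{JR}
put the first method in a general setting, using continued fractions and
basic hypergeometric series, and Josuat-Verg\`es \cite{J3} extended the
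formula to arbitrary boundary rates. Kim and Stanton \cite{KS} derived it
from the moments of the Askey--Wilson polynomials. They also found the
first fully combinatorial proof, by sign-reversing involutions on doubly
striped skew shapes.

The proof below works directly with the relations \eqref{ansatz}. It
requires no explicit matrices, combinatorial model, continued fraction,
orthogonal polynomials or $q$-series identity, and it quotes no earlier
result. Its one idea is the exchange relation of Lemma~\ref{exchange},
which makes the generating function satisfy a \emph{linear} equation of
\emph{first} order. We have not seen this relation used for the purpose
before.

\medskip
\noindent{\bf Remark.}
The remaining ingredients are known. The operators $d$ and $e$ below are
the usual $q$-oscillators \cite{BECE,Sa}. The series in
Proposition~\ref{series} is the one reached in the first proof of
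\cite{CJPR}. Lemma~\ref{inversion} is a classical inverse relation, the
algebraic counterpart of Penaud's decomposition (see \cite{JK,JR}); the
way we extract coefficients there is close to Prodinger's treatment
\cite{Pr} of the Touchard--Riordan formula. Finally, for $q=0$ our operator
$B(s)$ factorises as $(1-td)(1-se)$. A factorisation of this kind was used
by Depken for the totally asymmetric process (see the survey \cite{BE}),
and Lemma~\ref{exchange} can be seen as a substitute for it when $q\neq0$.

\medskip
Section~\ref{proof} contains the whole proof of Theorem~\ref{main}. In
Section~\ref{applications} we show that the same two lemmas also give the
normal form of $(yD+E)^n$ and the formula of \cite{J3}.

\section{A proof using an exchange relation}\label{proof}

All series are formal power series in two variables $s$ and $t$, which
commute with everything. Their coefficients are scalars or elements of the
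associative algebra generated by $D$ and $E$, and a series with constant
term $1$ is invertible. We write $[s^n]$ for the coefficient of $s^n$, and
we do not display the dependence on $t$.

\subsection{The Matrix Ansatz and the resolvent}

Put $d=(1-q)D-1$ and $e=(1-q)E-1$. Then \eqref{ansatz} gives
\begin{equation}\label{osc}
  de-qed=1-q,\qquad \bra{W}e=-q\bra{W},\qquad d\ket{V}=-q\ket{V}.
\end{equation}
We study the inverse of
\begin{equation}\label{defB}
  B(s)=(1+s)(1+t)-(1-q)(sE+tD)=(1-se)-t(d-s).
\end{equation}

\begin{lem}[Exchange relation]\label{exchange}
  We have $B(qs)\,(1-se)=(1-qse)\,B(s)$, and consequently
  \begin{equation}\label{key}
    (1-se)\,B(s)^{-1}=1+t\,B(qs)^{-1}(d-qs).
  \end{equation}
\end{lem}

\begin{proof}
  The factors $1-se$ and $1-qse$ commute, and by \eqref{osc},
  $$
  (d-qs)(1-se)-(1-qse)(d-s)=s\,(1-q-de+qed)=0.
  $$
  In view of \eqref{defB}, this proves the first identity. Multiplying it
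  by $B(qs)^{-1}$ on the left and by $B(s)^{-1}$ on the right, we get
  $(1-se)B(s)^{-1}=B(qs)^{-1}(1-qse)$. Since $1-qse=B(qs)+t(d-qs)$, this
  is \eqref{key}.
\end{proof}

In \eqref{key}, $e$ stands on the far left and $d$ on the far right, which
is where the boundary conditions apply. Let $F(s)=\bra{W}B(s)^{-1}\ket{V}$.
Placing \eqref{key} between $\bra{W}$ and $\ket{V}$, we obtain
\begin{equation}\label{eqF}
  (1+qs)\,F(s)+qt(1+s)\,F(qs)=1.
\end{equation}

\subsection{The proof}

Let $Z_0=1$ and $Z_m=y\bra{W}(yD+E)^{m-1}\ket{V}$ for $m\geq1$, and put
$\phi=(1+s)(1+ys)$.

\begin{prop}\label{series}
  We have
  $$
  \sum_{m\geq0}(1-q)^mZ_m\,\frac{s^m}{\phi^{m+1}}
  =\sum_{k\geq0}(-s)^k\sum_{i=0}^k y^iq^{i(k+1-i)}.
  $$
\end{prop}

\begin{proof}
  We show that both sides are the value at $t=ys$ of
  $$
  M(s)=\frac{1+(1-q)\,t\,F(s)}{(1+s)(1+t)}.
  $$
  For $t=ys$ we have $B(s)=\phi-(1-q)s(yD+E)$, so the geometric series
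  gives
  \begin{equation}\label{geom}
    B(s)^{-1}\big|_{t=ys}
    =\sum_{m\geq0}(1-q)^m(yD+E)^m\,\frac{s^m}{\phi^{m+1}}.
  \end{equation}
  Hence $M(s)|_{t=ys}$ is the left-hand side.

  Now keep $t$ free. By \eqref{eqF}, the terms containing $F$ in
  $M(s)+qtM(qs)$ combine to leave
  $$
  M(s)+qt\,M(qs)=\frac{(1+qs)+qt(1+s)+(1-q)t}{(1+s)(1+qs)(1+t)}
  =\frac1{1+s}.
  $$
  Comparing coefficients of $s^l$ gives $(1+q^{l+1}t)\,[s^l]M(s)=(-1)^l$,
  that is,
  $$
  M(s)=\sum_{l,i\geq0}(-s)^l(-t)^i\,q^{i(l+1)}.
  $$
  With $t=ys$ and $k=l+i$, this is the right-hand side.
\end{proof}

The next lemma isolates a single term on the left of
Proposition~\ref{series}. In it, $f_m$ and $g_k$ may be scalars or
operators.

\begin{lem}\label{inversion}
  If $\sum_{m\geq0}f_m\,s^m/\phi^{m+1}=\sum_{k\geq0}g_k\,s^k$, then
  $f_n=\sum_{k=0}^n c_{n,k}\,g_k$ for all $n\geq0$.
\end{lem}

\begin{proof}
  Define $c_{n,k}$ by \eqref{cnk} for $n\geq0$ and $-1\leq k\leq n$. By
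  the binomial theorem, the coefficient of $y^js^{n-k}$ is
  $\binom nj\binom n{j+k}$ in $\phi^n$, and it is
  $\binom n{j-1}\binom n{j+k+1}$ in $ys^2\phi^n$. Both vanish unless
  $0\leq j\leq n-k$, so
  $$
  c_{n,k}=[s^{n-k}]\,(1-ys^2)\,\phi^n.
  $$
  Also $c_{n,-1}=0$, because each summand of \eqref{cnk} is zero for
  $k=-1$.

  Multiply the hypothesis by $(1-ys^2)\phi^n$ and take the coefficient of
  $s^n$. The right-hand side becomes $\sum_{k=0}^n c_{n,k}g_k$. On the
  left, $f_m$ is multiplied by $[s^{n-m}](1-ys^2)\phi^{n-m-1}$. This is $0$
  for $m>n$, it is $1$ for $m=n$, and it is $c_{n-m-1,-1}=0$ for $m<n$.
\end{proof}

Lemma~\ref{inversion} applied to Proposition~\ref{series} is
Theorem~\ref{main}. We never divided by $y$, $q$ or $1-q$, so the proof is
valid for all values of the parameters. \qed

\section{Applications}\label{applications}

Lemma~\ref{exchange} does not involve the vectors $\bra{W}$ and $\ket{V}$.
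It therefore determines the operator $(yD+E)^n$ itself, written with every
$e$ to the left of every $d$. Here we need the two forms of the
$q$-binomial theorem \cite[Theorem~3.3]{An}: for $x$ commuting with $s$,
$$
\prod_{r=1}^m(x-q^rs)=\sum_{i=0}^m(-s)^iq^{\binom{i+1}2}\qbin mi x^{m-i},
\qquad
\prod_{r=0}^m(1-q^rsx)^{-1}=\sum_{u\geq0}\qbin{m+u}{u}(sx)^u.
$$

\begin{prop}\label{normal}
  If $DE-qED=D+E$, then for all $n\geq0$,
  $$
  (1-q)^n(yD+E)^n=\sum_{\substack{i,u,v\geq0\\ 2i+u+v\leq n}}
  c_{n,\,2i+u+v}\,(-1)^iy^{i+v}q^{\binom{i+1}2}
  \qbin{i+u+v}{i}\qbin{u+v}{u}\,e^ud^v.
  $$
\end{prop}

\begin{proof}
  Multiply \eqref{key} by $(1-se)^{-1}$ on the left and iterate. Each step
  contributes a factor $t$, so we obtain
  $$
  B(s)^{-1}=\sum_{m\geq0}t^m
  \prod_{r=0}^m(1-q^rse)^{-1}\prod_{r=1}^m(d-q^rs).
  $$
  Expand the two products, write $m=i+v$ and set $t=ys$. The term indexed
  by $(i,u,v)$ is
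  $$
  s^{2i+u+v}\,(-1)^iy^{i+v}q^{\binom{i+1}2}
  \qbin{i+u+v}{u}\qbin{i+v}{i}\,e^ud^v,
  $$
  and $\qbin{i+u+v}{u}\qbin{i+v}{i}=\qbin{i+u+v}{i}\qbin{u+v}{u}$. The
  result follows from \eqref{geom} and Lemma~\ref{inversion}.
\end{proof}

For the PASEP with entry rate $\alpha$ and exit rate $\beta$, the boundary
conditions in \eqref{ansatz} become $\alpha\bra{W}E=\bra{W}$ and
$\beta D\ket{V}=\ket{V}$. Thus $\bra{W}e^ud^v\ket{V}=a^ub^v$, where
$a=(1-q)/\alpha-1$ and $b=(1-q)/\beta-1$. Grouping the terms of
Proposition~\ref{normal} according to $k=u+v$, we recover the formula of
Josuat-Verg\`es \cite{J3}, whose case $y=1$ is due to Blythe, Evans,
Colaiori and Essler \cite{BECE}.

\begin{corollary}
  With these boundary conditions, for all $n\geq0$,
  $$
  (1-q)^n\bra{W}(yD+E)^n\ket{V}=\sum_{k=0}^n
  \Bigg(\sum_{i=0}^{\lfloor (n-k)/2\rfloor}
  (-y)^iq^{\binom{i+1}2}\qbin{k+i}{i}c_{n,k+2i}\Bigg)
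  \Bigg(\sum_{u=0}^k\qbin ku a^u(yb)^{k-u}\Bigg).
  $$
\end{corollary}

\end{document}
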